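\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lop}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A weak Hilbert space with few symmetries]{A short construction of a weak Hilbert space with few symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Argyros, Beanland and Raikoftsalis: there is a weak Hilbert space with an unconditional basis such that all operators on its block subspaces are strictly singular perturbations of diagonal operators. No block subspace of this space is isomorphic to a proper subspace of itself, and no subspace is quasi minimal. The proof works directly with inequalities between seminorms and uses no tree analysis.
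\end{abstract}

\maketitle

\section{Introduction}

Weak Hilbert spaces, which go back to V. Milman and G. Pisier \cite{MP,Pi1}, are the Banach spaces that are Euclidean in proportional dimension. Precisely, $X$ is \emph{weak Hilbert} if there are $\delta>0$ and $C<\infty$ such that inside each finite dimensional subspace $E$ of $X$ one can find a subspace $F$, with $\dim F\ge\delta\dim E$, which is $C$-isomorphic to a Hilbert space and is the range of a projection on $X$ of norm at most $C$. Their theory is presented in \cite{Pi2}.

This local condition leaves much freedom in infinite dimensions. W.B. Johnson's $2$-convexified Tsirelson space is weak Hilbert and does not contain $\ell_2$ (see \cite[Chapter 13]{Pi2}). S.A. Argyros, K. Beanland and Th. Raikoftsalis \cite{ABR} showed that a weak Hilbert space can be as rigid as W.T. Gowers' solution of the hyperplane problem \cite{Go,GM2}. The purpose of this paper is to give a simpler proof of their theorem.

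\begin{thm}\label{main}
Over the real or the complex field, there is a Banach space $\X$ with a $1$-unconditional basis $(e_t)$ and the following properties.
\begin{enumerate}
\item $\X$ is weak Hilbert.
\item Let $Y$ be a block subspace of $\X$ or, more generally, the closed span of a sequence of disjointly supported vectors. Then each $T\in\Lop(Y)$ equals $D|_Y+S$, where $D\in\Lop(\X)$ is diagonal and $S\in\Lop(Y)$ is strictly singular.
\item No such $Y$ is isomorphic to a proper subspace of itself.
\item No infinite dimensional closed subspace of $\X$ is quasi minimal.
\end{enumerate}
\end{thm}

Here $\Lop(Y)$ is the space of bounded operators on $Y$, and $D$ is \emph{diagonal} if each $e_t$ is an eigenvector of $D$. An operator is \emph{strictly singular} if it is bounded below on no infinite dimensional subspace. Two spaces are \emph{totally incomparable} if no infinite dimensional subspace of one embeds into the other. A space is \emph{quasi minimal} if no two of its infinite dimensional closed subspaces are totally incomparable.

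Our space is a variant of the space of \cite{ABR}, and we do not claim that the two are isomorphic. It is the $2$-convexification of a modified mixed Tsirelson space with a coding. Convexifying modified mixed Tsirelson spaces to obtain weak Hilbert spaces is an idea of \cite{ADKM}; see also \cite{ACK}. After \cite{ABR}, the closest earlier example is the space $X_u$ of V. Ferenczi and C. Rosendal \cite{FR}. It is strongly asymptotically $\ell_1$ and has no isomorphic disjointly supported block subspaces, and its analysis builds on that of \cite{ADKM}. Convexifications of Gowers' space are studied in \cite{AA}. We use no result of these papers. Apart from elementary functional analysis, we need only the two textbook facts stated at the start of Section \ref{operators}.

\section{Description of $\X$}

Let $\N=\{1,2,\dots\}$, and let $c_{00}$ be the space of finitely supported real sequences, with unit vectors $(e_t)$ and the usual norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$. For $E\subset\N$, the vector $Ex$ agrees with $x$ on $E$ and vanishes elsewhere. Finite sets $I_1,I_2,\dots$ are \emph{successive} if $\max I_k<\min I_{k+1}$ for all $k$. A \emph{block sequence} is a sequence of nonzero vectors with successive supports. A seminorm $q$ on $c_{00}$ is a \emph{lattice seminorm} if $q(x)\le q(y)$ whenever $|x|\le|y|$ coordinatewise.

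The norm of $\X$ will be $\|x\|=p(|x|^2)^{1/2}$, where $p$ is a lattice norm of the form
\[
p=\max\Big\{\|\cdot\|_\infty,\ \sup_{j\ge0}p_j\Big\}.
\]
We call $j$ the \emph{level} of $p_j$. At an even level one cuts a vector into disjoint pieces, adds their norms and multiplies by a small weight $\theta_j$. At an odd level one must first choose a set $A\subset\N$. The pieces must then lie in $A$, and they may be measured only at even levels from a set $\beta(A)$. Each element of $\beta(A)$ determines an initial segment of $A$.

The main estimate, Proposition \ref{basic}, compares a suitable sequence $(u_k)$ supported outside $A$ with a seminormalized sequence $(v_k)$ supported in $A$. For each odd $j$ it gives coefficients with
\[
p\Big(\sum c_ku_k\Big)\lesssim\theta_j^2
\qquad\text{and}\qquad
p\Big(\sum c_kv_k\Big)\gtrsim\theta_j .
\]
This strategy, with its three layers of averages, comes from \cite{Sc,GM1,Go,AD} and is also that of \cite{ABR}. Coding earlier supports by later weights is due to B. Maurey and H.P. Rosenthal \cite{MR}. The simplification lies in how the estimate is proved.

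First, we use neither a norming set nor trees of functionals. Iterating the single inequality \eqref{unfold} removes all low levels. This replaces the tree analyses and the partitions of supports in Sections 6 and 8 of \cite{ABR}.

Second, every seminorm that remains can be large on at most one term of the average under study. Lemma \ref{one} turns this observation into an estimate, and the same lemma handles the sup norm, the high levels and the coding.

Third, the coding is attached to one fixed set $A$, through a branch of the dyadic tree. It is given by an explicit formula, and there are no special sequences to construct or compare.

Finally, all averaging is done for $p$, so no square roots enter it. The passage to operators and the weak Hilbert property then have short direct proofs.

\section{Allowable families and repeated averages}

We use a version of the modified Schreier families of \cite{ADKM}. The number $25^d$ below takes the place of the customary $d$. This costs nothing and shortens the proof of Proposition \ref{wh}.

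\begin{defn}
A \emph{family} is a finite, possibly empty, collection of pairwise disjoint nonempty finite subsets of $\N$. A family is \emph{$0$-allowable} if it has at most one member. It is \emph{$(n+1)$-allowable} if, for some $d\in\N$, its members lie in $[d,\infty)$ and it is a union of at most $25^d$ families that are $n$-allowable. We write $G\in\F_n$ if the family of singletons of $G$ is $n$-allowable.
\end{defn}

Taking $d=1$ shows that $n$-allowable families are $(n+1)$-allowable. Induction on $n$ gives the following substitution rule: if each member $E$ of an $n$-allowable family is replaced by an $m$-allowable family of subsets of $E$, the result is $(m+n)$-allowable. In particular, members may be shrunk or deleted, and choosing at most one point from each member of an $n$-allowable family gives a set in $\F_n$.

\begin{notation}
For a lattice seminorm $q$ and $n\ge0$, put
\[
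q^{(n)}(x)=\sup\Big\{\sum_{E\in\E}q(Ex):\ \E\text{ is $n$-allowable}\Big\}.
\]
\end{notation}

Seminorms of this kind are familiar from distortion theory; see \cite{OTW}. The function $q^{(n)}$ is again a lattice seminorm. It is increasing in $n$, and it is increasing, positively homogeneous and subadditive in $q$. Moreover,
\[
q^{(0)}=q,\qquad \big(q^{(m)}\big)^{(n)}\le q^{(m+n)},\qquad \|\cdot\|_1^{(n)}=\|\cdot\|_1 ,
\]
the inequality being the substitution rule. We use these rules without further mention.

\begin{defn}
Let $(I_k)$ be an infinite sequence of successive intervals, and let $b=(b_k)$ be a finitely supported nonnegative sequence with sum $1$. For $G\subset\N$ put $b[G]=\sum\{b_k: I_k\cap G\ne\emptyset\}$. We call $b$ an \emph{$(n,\e)$-mean} on $(I_k)$ if $\{I_k:b_k>0\}$ is $(n+1)$-allowable and $b[G]\le\e$ for all $G\in\F_n$.
\end{defn}

If $b$ is such a mean and $\supp u_k\subset I_k$, then every lattice seminorm $q$ satisfies
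\begin{equation}\label{lower}
q^{(n+1)}\Big(\sum b_ku_k\Big)\ge\sum b_k\,q(u_k).
\end{equation}
Means are produced by repeated averaging, as in \cite{AD,AMT}.

\begin{lem}\label{means}
For all $n\ge0$ and $\e>0$, every infinite sequence of successive intervals carries an $(n,\e)$-mean.
\end{lem}

\begin{proof}
Fix an integer $d\ge2/\e$ and discard the intervals not contained in $[d,\infty)$. For $n=0$, give mass $1/d$ to each of $d$ intervals.

Let $n\ge1$. By induction, choose $(n-1,\e_i)$-means $b^i$, $1\le i\le d$, each carried by intervals beyond those used by its predecessor. Here $\e_1=1$ and $\e_{i+1}=25^{-t_i}/d$, where $t_i$ is the last point of the intervals used by $b^i$. The intervals used by $b=(b^1+\dots+b^d)/d$ form an $(n+1)$-allowable family.

Let $G\in\F_n$ with $b[G]>0$, and let $i$ be the first index with $b^i[G]>0$. Then $\min G\le t_i$, so $G$ is a union of at most $25^{t_i}$ sets from $\F_{n-1}$. Hence $b^h[G]\le1/d$ for $h>i$, and $b[G]\le2/d\le\e$.
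\end{proof}

Applying the lemma to a subsequence, we can require a mean to be supported in any given infinite set of indices.

\section{The definition of $\X$ and its basic properties}

Set
\[
\theta_j=2^{-2^j}\quad(j\ge0),\qquad n_0=1,\qquad n_j=(2^{j+1}+2)\,n_{j-1}+1\quad(j\ge1).
\]
Thus $\theta_0=1/2$ and $\theta_{j+1}=\theta_j^2$. For $A\subset\N$ and $t\in\N$, put
\[
\sigma(A,t)=2^{t+1}+\sum_{a\in A,\ a\le t}2^a,\qquad \beta(A)=\{\sigma(A,t):t\in\N\}.
\]
The number $\sigma(A,t)$ is even and exceeds $t$. Its binary digits determine both $t$ and $A\cap[1,t]$. Hence
\begin{equation}\label{code}
\sigma(A,t)\in\beta(B)\quad\Longrightarrow\quad B\cap[1,t]=A\cap[1,t].
\end{equation}

We take $p$ to be a lattice norm on $c_{00}$, lying between $\|\cdot\|_\infty$ and $\|\cdot\|_1$, which satisfies
\begin{equation}\label{implicit}
\begin{aligned}
p&=\max\Big\{\|\cdot\|_\infty,\ \sup_{j\ge0}p_j\Big\},\\
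p_j&=\theta_j\,p^{(n_j)}&&\text{for even } j,\\
p_j&=\sup_{A\subset\N}p_{j,A}&&\text{for odd } j,
\end{aligned}
\end{equation}
where
\[
p_{j,A}(x)=\theta_j\,\big(\sup\{p_i: i\in\beta(A),\ i>j\}\big)^{(n_j)}(Ax).
\]
Such a norm exists. Indeed, the right-hand side of the first line defines an order preserving map of the set of lattice norms between $\|\cdot\|_\infty$ and $\|\cdot\|_1$ into itself. This map is built from suprema and finite sums, so it commutes with increasing pointwise limits. Its iterates starting from $\|\cdot\|_\infty$ therefore increase to a fixed point.

Write $p_{>j}=\sup_{i>j}p_i$. From \eqref{implicit} we read off
\begin{equation}\label{levels}
p_j\le\theta_j\,p^{(n_j)}\le\theta_j\|\cdot\|_1\quad\text{for all }j,
\qquad
p^{(n_j)}\le p/\theta_j\quad\text{for even }j.
\end{equation}
In particular $p^{(1)}\le2p$, and each $p^{(n)}$ is equivalent to $p$.

\begin{defn}
The space $\X$ is the completion of the finitely supported real, or complex, sequences under $\|x\|=p(|x|^2)^{1/2}$.
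\end{defn}

Let $K$ be the set of $f:\N\to[0,\infty)$ such that $\sum_tf(t)|u(t)|\le p(u)$ for all $u\in c_{00}$. By the Hahn--Banach theorem,
\[
\|x\|=\sup_{f\in K}h_f(x),\qquad\text{where}\quad h_f(x)=\Big(\sum_tf(t)|x(t)|^2\Big)^{1/2}.
\]
So $\|\cdot\|$ is a norm, the formula extends to $\X$, and $(e_t)$ is a normalized $1$-unconditional basis. Disjointly supported vectors satisfy $\|\sum x_k\|^2\le\sum\|x_k\|^2$. Consequently bounded block sequences are weakly null, and hence so are all bounded sequences that tend to $0$ coordinatewise.

The next proof is a direct form of Johnson's method; compare \cite[Chapter 13]{Pi2} and \cite{NT,ACK}.

\begin{prop}\label{wh}
The space $\X$ is weak Hilbert, with $\delta=1/2$ and $C=5$.
\end{prop}

\begin{proof}
Let $E\subset\X$ have dimension $m\ge1$, and put $d=\lceil m/2\rceil$. Since $m-(d-1)\ge d$, there is a $d$-dimensional subspace $F\subset E$ supported in $[d,\infty)$. By the usual volume estimate, its unit sphere has a $\frac12$-net $x_1,\dots,x_N$ with $N\le5^{2d}=25^d$. Choose $f_i\in K$ with $h_{f_i}(x_i)>0.99$. Let $f=\frac12\max_if_i$ on $[d,\infty)$ and $f=0$ elsewhere.

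We claim that $f\in K$. Given $u\in c_{00}$, partition $\supp u\cap[d,\infty)$ into sets $E_1,\dots,E_N$ such that $f=\frac12f_i$ on $E_i$. The nonempty ones form a $1$-allowable family, so
\[
\sum_tf(t)|u(t)|\le\tfrac12\sum_ip(E_iu)\le\tfrac12\,p^{(1)}(u)\le p(u).
\]

Thus $h_f$ is a Hilbertian seminorm on $\X$ with $h_f\le\|\cdot\|$. As $h_f(x_i)>0.99/\sqrt2>0.7$, we have $h_f\ge0.2$ on the unit sphere of $F$. Hence $F$ is $5$-isomorphic to a Hilbert space. The $h_f$-orthogonal projection $P$ of $\X$ onto $F$ satisfies $\|Px\|\le5h_f(Px)\le5h_f(x)\le5\|x\|$.
\end{proof}

\section{Flat sequences and exact vectors}

\begin{defn}
A block sequence $(u_k)$ in $c_{00}$ is \emph{flat} if, for each $n$, we have $p^{(n)}(u_k)\le1$ for all large $k$. For even $j\ge2$, a vector $z\in c_{00}$ is \emph{$j$-exact} if
\[
p^{(2n_{j-1})}(z)\le1\qquad\text{and}\qquad p_{>j}^{(n_j-1)}(z)\le\theta_j .
\]
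\end{defn}

Both conditions are upper estimates only. A block sequence of $j_k$-exact vectors with $j_k\to\infty$ is flat. The next lemma supplies flat sequences that are bounded away from $0$. It combines R.C. James' blocking argument \cite{Ja} with the observation behind the ``minimum free estimate'' of \cite{ABR}, which is traced there to \cite{ADM}.

\begin{lem}\label{flat}
For each $n$, the span of any infinite block sequence in $c_{00}$ contains a vector $u\ne0$ with $p^{(n)}(u)\le6p(u)$.
\end{lem}

\begin{proof}
Fix an even $j\ge2$ with $n_{j-1}>n$. We first estimate a mean. Suppose that $p(u_k)\le1$, that $\supp u_k\subset I_k$, and that $b$ is an $(n,\theta_j)$-mean on $(I_k)$. We claim that
\begin{equation}\label{three}
p^{(n)}\Big(\sum b_ku_k\Big)\le3 .
\end{equation}
Let $\E$ be $n$-allowable, and put $G=\{\min E:E\in\E\}\in\F_n$. If $I_k$ misses $G$, then every member of $\E$ that meets $I_k$ begins before $I_k$. There are fewer than $\min I_k$ such members, so their traces on $I_k$ form a $1$-allowable family. Therefore $\sum_{E\in\E}p(Eu_k)\le p^{(1)}(u_k)\le2$. For the other $k$, this sum is at most $1/\theta_j$ by \eqref{levels}, and these $k$ have total mass $b[G]\le\theta_j$. This proves \eqref{three}.

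Now suppose that the lemma fails in the span $V$ of some block sequence. We show by induction on $r\ge0$ that $V$ contains a block sequence $(u_k)$ with
\[
p(u_k)\le1\qquad\text{and}\qquad p^{(r(n+1))}(u_k)\ge2^r .
\]
For $r=0$, normalize the given sequence. Given $(u_k)$ for $r$, form $u=\sum b_ku_k$ as above. By \eqref{three} and our assumption, $p(u)\le1/2$. By \eqref{lower}, $p^{((r+1)(n+1))}(u)\ge2^r$. Successive vectors of the form $2u$ give the sequence for $r+1$.

Take $r=2^j+1$. Then $r(n+1)\le n_j$, so \eqref{levels} gives $2^r\le1/\theta_j=2^{r-1}$, a contradiction.
\end{proof}

\section{The basic evaluation}

This section is devoted to the following estimate.

\begin{prop}\label{basic}
Let $A\subset\N$, let $(I_k)$ be successive intervals, and let $u_k,v_k\in c_{00}$ satisfy $\supp u_k\subset I_k\setminus A$ and $\supp v_k\subset I_k\cap A$. Assume that $(u_k)$ is flat and that $p(v_k)\ge\delta>0$ for all $k$. Then for each odd $j$ there is a finitely supported nonnegative sequence $(c_k)$ with
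\[
p\Big(\sum c_ku_k\Big)\le11\,\theta_j^2\qquad\text{and}\qquad p\Big(\sum c_kv_k\Big)\ge\frac{\delta}{4}\,\theta_j .
\]
\end{prop}

We need two lemmas. The first says that a seminorm which is large on only one term has little effect on a mean, even when each member of an allowable family chooses its own seminorm.

\begin{lem}\label{one}
Let $b$ be an $(n,\e)$-mean on $(I_k)$. For each $k$, let $u_k$ be supported in $I_k$ and let $s_k$ be a lattice seminorm, with
\[
p^{(n)}(u_k)\le1\qquad\text{and}\qquad s_k^{(n)}(u_k)\le\eta .
\]
Let $q=\sup_\alpha q_\alpha$, where the $q_\alpha\le p$ are lattice seminorms. Suppose that for each $\alpha$, all $k$ with at most one exception satisfy
\[
q_\alpha(Eu_k)\le s_k(Eu_k)\quad\text{for every }E\subset\N .
\]
Then $q^{(n)}(\sum b_ku_k)\le\e+\eta$.
\end{lem}

\begin{proof}
Fix an $n$-allowable family $\E$ and an index $\alpha(E)$ for each $E\in\E$, and put $a_k=\sum_{E\in\E}q_{\alpha(E)}(Eu_k)$. It suffices to show that $\sum b_ka_k\le\e+\eta$.

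Call $k$ \emph{bad} if $q_{\alpha(E)}(Eu_k)>s_k(Eu_k)$ for some $E\in\E$. For each bad $k$ choose such an $E$ and a point of $E\cap I_k$. By hypothesis no $E$ is chosen twice, so these points form a set in $\F_n$. Hence the bad indices have total mass at most $\e$. Since $a_k\le1$ for all $k$, and $a_k\le\eta$ when $k$ is not bad, we are done.
\end{proof}

The second lemma says that the norm of a suitable mean of a flat sequence comes essentially from one prescribed level.

\begin{lem}\label{average}
Let $(u_k)$ be flat and supported in successive intervals $(I_k)$. Let $j\ge1$, and put $n=n_j-1$ and $\theta=\theta_j^2$. There is an infinite set of indices such that, for every $(n,\theta)$-mean $b$ supported in this set, $u=\sum b_ku_k$ satisfies
\begin{enumerate}
\item[(a)] $p_{>j}^{(n)}(u)\le3\theta$;
\item[(b)] $p^{(2n_{j-1})}(u)\le7\theta+2p_j^{(n)}(u)$;
\item[(c)] $p_j^{(n)}(u)\le\theta_j$.
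\end{enumerate}
In particular, if $j$ is even, then $u/(4\theta_j)$ is $j$-exact.
\end{lem}

\begin{proof}
Choosing levels and terms alternately, we pass to a subsequence for which there are integers $j=i_1<i_2<\cdots$ with
\[
p^{(2n_{i_k})}(u_k)\le1\qquad\text{and}\qquad\theta_{i_{k+1}}\|u_k\|_1\le\theta .
\]
Then $p^{(n)}(u)\le p^{(2n_j)}(u)\le1$, and \eqref{levels} gives $p_j^{(n)}(u)\le\theta_j\,p^{(2n_j)}(u)\le\theta_j$. This is (c).

Put $s_k=\theta\,p^{(n_{i_k})}+\theta_{i_{k+1}}\|\cdot\|_1$, so that $s_k^{(n)}(u_k)\le2\theta$. By \eqref{levels}, a level $i>j$ satisfies $p_i\le s_k$ unless $i_k<i\le i_{k+1}$, which happens for only one $k$. Also, a coordinate seminorm $x\mapsto|x(t)|$ vanishes on all but at most one $u_k$. So Lemma \ref{one} applies to $q=\max\{\|\cdot\|_\infty,p_{>j}\}$ and gives $q^{(n)}(u)\le3\theta$. This implies (a).

For $i<j$ we have $p_i\le\frac12p^{(n_{j-1})}$. Hence $p\le q+p_j+\frac12p^{(n_{j-1})}$, and so
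\begin{equation}\label{unfold}
p^{(m)}\le q^{(m)}+p_j^{(m)}+\tfrac12\,p^{(m+n_{j-1})}\qquad(m\ge0).
\end{equation}
Start from $m=2n_{j-1}$ and apply this $r=2^{j+1}$ times. Since $(r+2)n_{j-1}=n$ and $2^{-r}=\theta$, we obtain
\[
p^{(2n_{j-1})}\le2q^{(n)}+2p_j^{(n)}+\theta\,p^{(n)}.
\]
Evaluating at $u$ gives (b). The last assertion follows from (a)--(c), because $\theta_j\le1/4$ implies $7\theta+2\theta_j\le4\theta_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{basic}]
\emph{Exact vectors along $\beta(A)$.} Let $i\ge2$ be even. Lemma \ref{average} at level $i$ provides means $b$, supported as far out as we wish, such that $z=\sum b_ku_k/(4\theta_i)$ is $i$-exact. By \eqref{lower}, the corresponding vector $w=\sum b_kv_k/(4\theta_i)$ satisfies
\[
p_i(w)=\theta_i\,p^{(n_i)}(w)\ge\delta/4 .
\]
We can therefore choose, recursively, successive intervals $J_k$ and such pairs $z_k,w_k$ supported in $J_k$, at the levels
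\[
j_1=\sigma(A,1),\qquad j_{k+1}=\sigma(A,\max J_k).
\]
Thus $z_k$ is $j_k$-exact, $p_{j_k}(w_k)\ge\delta/4$, $Az_k=0$ and $Aw_k=w_k$. Since $j_k\to\infty$, the sequence $(z_k)$ is flat.

Let $B\subset\N$. If $j_h\in\beta(B)$, then \eqref{code} shows that $Bz_k=0$ for all $k<h$. Hence
\begin{equation}\label{unique}
\text{at most one $k$ satisfies both $j_k\in\beta(B)$ and $Bz_k\ne0$.}
\end{equation}

Now fix an odd $j$, and put $n=n_j-1$ and $\theta=\theta_j^2$. Discard finitely many terms so that $j_k\ge j+2$ for all $k$. Take an $(n,\theta)$-mean $b$ on $(J_k)$ for which the conclusions of Lemma \ref{average} hold for $z=\sum b_kz_k$, and put $w=\sum b_kw_k$. Then $z=\sum c_ku_k$ and $w=\sum c_kv_k$ with the same coefficients $c_k\ge0$.

\emph{The lower estimate.} Each $j_k$ belongs to $\beta(A)$ and exceeds $j$. So \eqref{lower} gives
\[
p(w)\ge p_{j,A}(w)\ge\theta_j\sum b_k\,p_{j_k}(w_k)\ge\theta_j\,\delta/4 .
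\]

\emph{The upper estimate.} Put
\[
r_k=\sup\{p_i: i>j,\ i\ne j_k\}\qquad\text{and}\qquad s_k=\theta_j\,r_k^{(n_j)}.
\]
By \eqref{levels}, $r_k\le\theta\,p^{(n_{j_k-1})}+p_{>j_k}$. Since $2n_j\le n_{j_k-1}$ and $z_k$ is $j_k$-exact, we have $p^{(n)}(z_k)\le1$ and
\[
s_k^{(n)}(z_k)\le\theta_j\,r_k^{(2n_j)}(z_k)
\le\theta_j\Big(\theta\,p^{(2n_{j_k-1})}(z_k)+p_{>j_k}^{(2n_j)}(z_k)\Big)
\le\theta_j(\theta+\theta_{j_k})\le\theta .
\]
If $j_k\notin\beta(B)$, then $p_{j,B}\le s_k$. If $Bz_k=0$, then $p_{j,B}(Ez_k)=0$ for every $E$. By \eqref{unique}, Lemma \ref{one} applies to $p_j=\sup_Bp_{j,B}$ and gives $p_j^{(n)}(z)\le2\theta$. Lemma \ref{average}(b) now yields $p(z)\le11\theta$.
\end{proof}

\section{The operators on subspaces of $\X$}\label{operators}

We use two standard facts.
\begin{itemize}
\item[(G)] \emph{Gliding hump} \cite[Section 1.a]{LT}. Let $(x_k)$ be a seminormalized weakly null sequence in a space with a basis. After passing to a subsequence, there are successive intervals $I_k$ such that $\sum\|x_k-I_kx_k\|<\infty$ and $(I_kx_k)$ is a seminormalized block sequence equivalent to $(x_k)$. Two such sequences can be treated at once, with the same subsequence and intervals.
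\item[(K)] \emph{Kato's theorem} \cite[Proposition 2.c.10]{LT}. If $T$ has closed range and finite dimensional kernel, and $S$ is strictly singular, then $T+S$ has closed range, finite dimensional kernel, and the same (possibly infinite) Fredholm index as $T$.
\end{itemize}

The formula $\|x\|_{(n)}=p^{(n)}(|x|^2)^{1/2}$ defines an equivalent norm on $\X$ for each $n$. Call a sequence $(x_k)$ in $\X$ \emph{$2$-flat} if it tends to $0$ coordinatewise and
\[
\sup_n\ \limsup_k\ \|x_k\|_{(n)}<\infty .
\]
Such a sequence is bounded, and hence weakly null. It stays $2$-flat if we pass to a subsequence, apply coordinate projections to its terms, or add a norm null sequence.

\begin{lem}\label{exist}
Every infinite dimensional closed subspace $W$ of $\X$ contains a $2$-flat sequence $(x_k)$ with $\|x_k\|\to1$.
\end{lem}

\begin{proof}
There is a normalized sequence in $W$ tending to $0$ coordinatewise. By (G), there are $w_l\in W$ and a seminormalized block sequence $(y_l)$ with $\sum\|w_l-y_l\|<\infty$. Apply Lemma \ref{flat} to tails of $(|y_l|^2)$, and take square roots of the moduli of the coefficients. This gives a normalized block sequence $(x_k')$ of $(y_l)$ with $\|x_k'\|_{(k)}\le\sqrt6$, which is therefore $2$-flat. Its coefficients are bounded, so replacing each $y_l$ by $w_l$ changes it by a norm null sequence.
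\end{proof}

\begin{prop}\label{vanish}
Let $W$ be a closed subspace of $\X$, let $T:W\to\X$ be bounded, and let $A\subset\N$. If $(x_k)\subset W$ is $2$-flat and $Ax_k=0$ for all $k$, then $\|ATx_k\|\to0$.
\end{prop}

\begin{proof}
Otherwise we may assume that $(x_k)$ and $(y_k)=(ATx_k)$ are seminormalized. Both are weakly null. By (G), after passing to a subsequence, there are successive intervals $I_k$ and a constant $C$ such that $(I_kx_k)$ and $(I_ky_k)$ are seminormalized and
\[
\Big\|\sum a_kI_ky_k\Big\|\le C\,\Big\|\sum a_kI_kx_k\Big\|
\]
for all finitely supported $(a_k)$. Put $u_k=\gamma|I_kx_k|^2$ and $v_k=\gamma|I_ky_k|^2$, with $\gamma>0$ so small that $(u_k)$ is flat. These vectors satisfy the hypotheses of Proposition \ref{basic} for some $\delta>0$. Taking $a_k=\sqrt{c_k}$ above gives $p(\sum c_kv_k)\le C^2p(\sum c_ku_k)$ for all finitely supported $c_k\ge0$. Hence $\delta\le44\,C^2\theta_j$ for every odd $j$, which is impossible.
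\end{proof}

\begin{cor}\label{incomparable}
Closed subspaces of $\X$ supported in disjoint subsets of $\N$ are totally incomparable.
\end{cor}

\begin{proof}
Let $W$ be infinite dimensional, closed and supported outside $A$, and let $T:W\to\X$ take values supported in $A$. By Lemma \ref{exist} and Proposition \ref{vanish}, $T$ is not bounded below.
\end{proof}

We now finish the proof of the theorem. The random splitting used for (2), and the deduction of (3) from (2), are due to Gowers and Maurey \cite{GM2}. Dominated convergence takes the place of the usual counting and selection of partitions.

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{wh}.

(2) Let $Y$ be the closed span of a normalized disjointly supported sequence $(y_l)$. This sequence is a $1$-unconditional basis of $Y$; let $(y_l^*)$ be its coordinate functionals. For $T\in\Lop(Y)$ put $\lambda_l=y_l^*(Ty_l)$. Define $De_t=\lambda_le_t$ for $t\in\supp y_l$, and $De_t=0$ for all other $t$. Then $D\in\Lop(\X)$ and $Dy_l=\lambda_ly_l$. So $S=T-D|_Y$ belongs to $\Lop(Y)$, and $y_l^*(Sy_l)=0$ for all $l$.

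For $M\subset\N$, let $P_M$ be the natural projection of $Y$ onto the closed span of $\{y_l:l\in M\}$. Choose $M$ at random, including each integer independently with probability $1/2$. Then
\[
Sx=4\,\mathbb{E}\,(I-P_M)SP_Mx\qquad(x\in Y).
\]
Indeed, the integrand is continuous in $M$ and bounded by $\|S\|\,\|x\|$, so it suffices to take $x=y_l$ and apply $y_m^*$. For $m=l$ both sides vanish. For $m\ne l$ they agree, because the event $\{l\in M,\ m\notin M\}$ has probability $1/4$.

Let $(x_k)\subset Y$ be $2$-flat. Fix $M$ and put $A=\bigcup_{l\notin M}\supp y_l$. The sequence $(P_Mx_k)$ is $2$-flat and vanishes on $A$. By Proposition \ref{vanish},
\[
(I-P_M)SP_Mx_k=ASP_Mx_k\longrightarrow0 .
\]
Dominated convergence gives $Sx_k\to0$. By Lemma \ref{exist}, $S$ is strictly singular.

(3) Let $T\in\Lop(Y)$ be an isomorphic embedding, and write $T=D|_Y+S$ as above. By (K), $D|_Y$ has closed range, finite dimensional kernel and the same index as $T$. Its kernel is spanned by the $y_l$ with $\lambda_l=0$, and its range is the closed span of the remaining $y_l$. So this index is $0$. Since $T$ is injective, it is onto.

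(4) By (G), every infinite dimensional closed subspace of $\X$ contains an isomorphic copy of the closed span of a block sequence $(y_l)$. The closed spans of $(y_{2l})$ and $(y_{2l-1})$ are totally incomparable by Corollary \ref{incomparable}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} F. Albiac and J.L. Ansorena, \emph{Unconditional structure of Banach spaces with few operators}, arXiv:2603.07324.

\bibitem{ACK} G. Androulakis, P.G. Casazza and D.N. Kutzarova, \emph{Some more weak Hilbert spaces}, arXiv:math/9804067.

\bibitem{ABR} S.A. Argyros, K. Beanland and Th. Raikoftsalis, \emph{A weak Hilbert space with few symmetries}, arXiv:0910.4401; see also \emph{An extremely non-homogeneous weak Hilbert space}, Trans. Amer. Math. Soc. \textbf{364} (2012). Section numbers refer to the preprint.

\bibitem{AD} S.A. Argyros and I. Deliyanni, \emph{Examples of asymptotic $\ell_1$ Banach spaces}, Trans. Amer. Math. Soc. \textbf{349} (1997).

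\bibitem{ADKM} S.A. Argyros, I. Deliyanni, D.N. Kutzarova and A. Manoussakis, \emph{Modified mixed Tsirelson spaces}, J. Funct. Anal. \textbf{159} (1998).

\bibitem{ADM} S.A. Argyros, I. Deliyanni and A. Manoussakis, \emph{Distortion and spreading models in modified mixed Tsirelson spaces}, Studia Math. \textbf{157} (2003).

\bibitem{AMT} S.A. Argyros, S. Mercourakis and A. Tsarpalias, \emph{Convex unconditionality and summability of weakly null sequences}, Israel J. Math. \textbf{107} (1998).

\bibitem{FR} V. Ferenczi and C. Rosendal, \emph{Banach spaces without minimal subspaces -- examples}, Ann. Inst. Fourier \textbf{62} (2012); arXiv:1104.4724.

\bibitem{Go} W.T. Gowers, \emph{A solution to Banach's hyperplane problem}, Bull. London Math. Soc. \textbf{26} (1994).

\bibitem{GM1} W.T. Gowers and B. Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. \textbf{6} (1993).

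\bibitem{GM2} W.T. Gowers and B. Maurey, \emph{Banach spaces with small spaces of operators}, Math. Ann. \textbf{307} (1997).

\bibitem{Ja} R.C. James, \emph{Uniformly non-square Banach spaces}, Ann. of Math. \textbf{80} (1964).

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I}, Springer, 1977.

\bibitem{MR} B. Maurey and H.P. Rosenthal, \emph{Normalized weakly null sequence with no unconditional subsequence}, Studia Math. \textbf{61} (1977).

\bibitem{MP} V.D. Milman and G. Pisier, \emph{Banach spaces with a weak cotype $2$ property}, Israel J. Math. \textbf{54} (1986).

\bibitem{NT} N.J. Nielsen and N. Tomczak-Jaegermann, \emph{Banach lattices with property $(H)$ and weak Hilbert spaces}, Illinois J. Math. \textbf{36} (1992).

\bibitem{OTW} E. Odell, N. Tomczak-Jaegermann and R. Wagner, \emph{Proximity to $\ell_1$ and distortion in asymptotic $\ell_1$ spaces}, J. Funct. Anal. \textbf{150} (1997).

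\bibitem{Pi1} G. Pisier, \emph{Weak Hilbert spaces}, Proc. London Math. Soc. \textbf{56} (1988).

\bibitem{Pi2} G. Pisier, \emph{The Volume of Convex Bodies and Banach Space Geometry}, Cambridge University Press, 1989.

\bibitem{Sc} Th. Schlumprecht, \emph{An arbitrarily distortable Banach space}, Israel J. Math. \textbf{76} (1991).

\end{thebibliography}

\end{document}
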